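# Stationary Measures and Nearly Periodic Transitions for Weakly Coupled Stochastic May–Leonard Systems with Applications to Turbulent Convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Busse and Heikes described convection in a rotating layer by an attracting heteroclinic cycle. They expected noise to turn its ever slower transitions into nearly periodic ones. Noise in the growth rates does not do this in a single cell. We prove that it does on an infinite lattice of cells.

We place a stochastic May–Leonard system, in frequency form, at each site of $\mathbf Z^d$ and couple nearest neighbors at rate $D$. For every dimension, every attracting symmetric cycle and every positive noise intensity, the three modes coexist in a stationary measure once $D$ is small. Under every such measure the times between transitions are asymptotically independent and Gaussian, with mean and variance proportional to $\log(1/D)$. For small noise, by contrast, the same equations on any finite graph converge almost surely to the boundary. Thus space produces coexistence even though the invasion rates predict extinction.

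## 1. Introduction

In a fluid layer heated from below and rotating fast enough, each family of convection rolls is unstable to another family [18]. Busse and Heikes [5, 14] reduced the competition of three families to the May–Leonard system [20]

$$
\dot y_i=y_i(1-y_i-\alpha y_{i-1}-\beta y_{i+1}),\qquad i \bmod 3, \tag{1.1}
$$

where $\alpha<1$ and $\alpha+\beta>2$. Typical solutions approach a heteroclinic cycle, and the times between transitions tend to infinity. In experiments these times stay finite. Busse and Heikes attributed the difference to noise, and expected transition times that fluctuate about a mean value.

Chen, Dong, Jiang, Niu and Zhai [6] perturbed the common growth rate in (1.1) by white noise. Their decomposition formula shows that the cycle survives, but so does its slowing down. The limits of the time-averaged laws live on the coordinate axes and are not unique. Independent noises in the three growth rates also drive the system to an attracting boundary [15, 16]. Additive noise does give finite transition times [3, 25], because it recreates absent modes. That mechanism is unavailable in population models, where absence is permanent.

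A second explanation is space. Tu and Cross [27] found persistent switching in simulations of spatially extended amplitude equations. Durrett and Levin [10] found spatial coexistence in simulations of cyclic competition, including cases whose mean-field solutions spiral outward. See [21] for the associated waves. Such systems form Case 3 of Durrett's classification [8], and the conditions for coexistence in spatial rock–paper–scissors games are posed as an open problem in [9].

The coexistence theorems known to us for these games require the boundary to be repelling, possibly after the invasion rates have been modified by local correlations [9] or by spatial heterogeneity [23]. We know of no proof that space can sustain a cycle whose boundary remains attracting.

The purpose of this paper is to give such a proof and to determine the transition times. Put $a=1-\alpha$, $b=\beta-1$, and

$$
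(Au)_i=au_{i-1}-bu_{i+1},\qquad b>a>0 .
$$

After a time change, the frequencies $u=y/\sum y_i$ of (1.1) solve the replicator equation with matrix $A$ on the simplex $\Sigma$. We place one such cell at each $x\in\mathbf Z^d$, add independent growth-rate noise as in [12], and couple neighbors:

$$
\mathrm du_i(x)=\Big[u_i\big((Au)_i-u\cdot Au\big)+D\sum_{y\sim x}\big(u_i(y)-u_i\big)\Big]\mathrm dt
+\sigma u_i\circ\Big(\mathrm dB_i(x)-\sum_ju_j\,\mathrm dB_j(x)\Big). \tag{1.2}
$$

Here $u=u(x)$, the $B_i(x)$ are independent Brownian motions, and $\circ$ denotes the Stratonovich integral.

The coefficients are smooth and have finite range, so (1.2) has a unique strong solution, which is a Feller process on $\Sigma^{\mathbf Z^d}$ (see [24]). Each $u_i$ solves a linear equation once the per-capita rates are given. Hence a mode absent everywhere stays absent, while a mode present somewhere is positive everywhere at all later times. A *coexistence measure* is a stationary probability measure carried by the positive configurations.

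Fix any $d\ge1$, $b>a>0$ and $\sigma>0$. We prove the following.

1. For all small $D>0$, system (1.2) has a translation invariant coexistence measure (Theorem 4.2).
2. Under any coexistence measures, as $D\to0$, the times between transitions of a cell are asymptotically independent and Gaussian. Their mean is $\tau=a^{-1}\log(1/D)$ and their variance is $2\sigma^2\tau/a^2$ (Theorem 5.1).
3. If $2\sigma^2<b-a$, the same equations on any finite connected graph converge to the boundary almost surely, for every $D>0$ (Theorem 6.1).

The proof runs as follows. A cell that receives its next mode from a neighbor at the right moment makes its transition after a time close to $\tau$. Two neighbors whose phases differ by more than a third of a cycle supply each other in this way, whatever the other cells do. Such a pair is destroyed by noise sooner or later. Before that happens, it forces all cells in a large cube to keep pace with it. Each of those cells then has a chance of forming a new pair, and this chance does not decrease with distance. A comparison with oriented percolation finishes the argument.

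Asynchronous states of coupled heteroclinic cycles were studied in [19, 26], and stabilization by noisy desynchronization in [1]. The comparison with percolation is the block method of Bramson and Durrett [4, 7]. The new points are the phase estimates of Section 2, which hold for arbitrary neighbors, and the reproduction estimate of Section 3.

Throughout, $E_1,E_2,E_3$ are the vertices of $\Sigma$, and

$$
\Lambda=\log\tfrac1D,\quad \tau=\tfrac{\Lambda}{a},\quad \lambda=\log\Lambda,\quad \varepsilon=\lambda^4,\quad w=\Lambda^{3/5},\quad t_*=\lceil\Lambda^{7/4}\rceil,\quad v=\tfrac{\sqrt2\,\sigma}{a}.
$$

As $D\to0$,

$$
\lambda\sqrt\tau=o(w),\qquad \varepsilon t_*/\tau=o(\sqrt{t_*}),\qquad \lambda\sqrt{t_*}=o(\tau). \tag{1.3}
$$

In Sections 2–5, $D$ is small. The constants $C$ and the symbols $O(\cdot)$, $o(\cdot)$ may depend on $a,b,\sigma,d$ and on the numbers $R,L$ of Section 3. They never depend on the configuration.

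## 2. Phase Decomposition Formula

Consider a positive solution. Fix a cell $x$ and suppress it from the notation. Put

$$
I_i=\sum_{y\sim x}u_i(y),\qquad Q=\sum_iu_iu_{i+1},\qquad \Pi=u_1u_2u_3,\qquad N_t=\int_0^t\sum_ju_j\,\mathrm dB_j .
$$

Itô's formula gives

$$
\mathrm d\log u_i=\big[(Au)_i-u\cdot Au-\sigma^2Q-2dD+DI_i/u_i\big]\mathrm dt+\sigma\,\mathrm d(B_i-N). \tag{2.1}
$$

We have $\sum_i(Au)_i=a-b$, $u\cdot Au=(a-b)Q$ and $0\le3Q\le1$. Therefore the drift of $\log\Pi$ is at most

$$
-(b-a)(1-3Q)-3\sigma^2Q+D\sum_i\frac{I_i}{u_i}\ \le\ -\kappa+D\sum_i\frac{I_i}{u_i},\qquad \kappa=\min\{b-a,\sigma^2\}. \tag{2.2}
$$

The *label* $k(u)$ is the index of the largest coordinate of $u$, with a fixed rule for ties. Define

$$
M_t=\frac1{\sqrt2}\int_0^t\big(\mathrm dB_{k(u)+1}-\mathrm dB_{k(u)}\big),\qquad X_t=t+vM_t .
$$

By Lévy's characterization, the $M(x)$ are independent Brownian motions.

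Knight's theorem [22, Theorem V.1.9] states that continuous local martingales with zero mutual brackets and infinite quadratic variations are time changes of independent Brownian motions. It applies to the $N(x)$, whose clocks run at rates in $[1/3,1]$.

Call a cell *tame* if each of $B_1,B_2,B_3,M$, and the Brownian motion underlying $N$, satisfies

$$
|Y_t-Y_s|\le\lambda\big(1+\sqrt{t-s}\big),\qquad 0\le s\le t\le t_* .
$$

Then $N$ satisfies this bound too. By a union bound over pairs of integer times, a cell is tame with probability $1-o(1)$.

For a tame cell and any fixed $c>0$, these increments are at most $c(t-s)+C\lambda^2$. We use the following consequence several times. Suppose that the martingale part of a continuous process $Y$ is a fixed linear combination of the $B_i$ and $N$, and that its drift on $[s,t]$ is at most $-c$ whenever $Y\ge y$. Then

$$
Y_t\le\max\{Y_s-c(t-s)/2,\ y\}+C\lambda^2 . \tag{2.3}
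$$

To see this, start from the last time at which $Y\le y$, or from $s$ if there is none.

**Lemma 2.1.** *For a tame cell and $0\le s\le t\le t_*$,*

$$
u_i(t)\ge e^{-C(t-s)-C\lambda^2}\Big(u_i(s)+D\int_s^tI_i\,\mathrm dr\Big), \tag{2.4}
$$

$$
\log\Pi(t)\le\max\{\log\Pi(0)-\kappa t/4,\ -\Lambda\}+C\lambda^2 . \tag{2.5}
$$

*Proof.* Variation of constants in (2.1) gives (2.4). Since $u_i\ge\Pi$ and $\sum I_i=2d$, the bound (2.2) is at most $-\kappa/2$ when $\Pi\ge4dD/\kappa$. Now apply (2.3). ∎

A state is *regular* if $\Pi\le De^{\lambda^3}$, and *nearly regular* if $\Pi\le De^{2\lambda^3}$. By (2.5), every tame cell is regular on $[t_0,t_*]$, where $t_0=\lceil\lambda\tau\rceil$. A tame cell that is regular at time $0$ is nearly regular on all of $[0,t_*]$.

The *phase* of a state with label $k$ is

$$
\varphi(u)=k\tau+\frac1a\Big(\Lambda+\log\frac{u_{k+1}}{u_k}\Big)^+\pmod{3\tau}.
$$

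It lies in the arc $[k\tau,(k+1)\tau]$. The *gap* of two neighboring cells is

$$
g(x,y)=\operatorname{dist}\big(\varphi(u(x)),\varphi(u(y))\big)-\tau\in[-\tau,\tau/2],
$$

where the distance is taken on the circle of length $3\tau$.

**Lemma 2.2.**

(i) *If $\varphi(u)$ lies in the open arc $(k\tau,(k+1)\tau)$, then $u_k\ge1/3$ and $u_{k+1}\ge D/3$.*

(ii) *If $u$ is nearly regular and $\varphi(u)$ has distance at least $\rho>0$ from the arc $[j\tau,(j+1)\tau]$, then $u_j\le e^{-a\rho+3\lambda^3}$.*

*Proof.* Part (i) follows from the definition. In (ii) the label is $j-1$ or $j+1$. In the first case $u_j/u_{j-1}\le e^{-a\rho}$. In the second case $u_{j+2}/u_{j+1}\ge De^{a\rho}$, so $\Pi\ge De^{a\rho}u_j/9$. ∎

The next theorem plays the role that the decomposition formula plays in [6]. It says that the phase follows the random clock $X$, except for delays, and that one suitable neighbor prevents all delays.

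**Theorem 2.3 (Phase Decomposition Formula).** *Let $x$ be tame and nearly regular on $[s_0,t_*]$. Then its phase has a real lift $\varphi_x(t)$ such that, for $s_0\le s\le t\le t_*$,*

$$
\varphi_x(t)-\varphi_x(s)\le X_t-X_s+\varepsilon\Big(1+\frac{t-s}\tau\Big). \tag{2.6}
$$

*If at each time in $[s,t)$ some tame neighbor $y$ has $g(x,y)\ge w/4$, then also*

$$
\varphi_x(t)-\varphi_x(s)\ge X_t-X_s-\varepsilon\Big(1+\frac{t-s}\tau\Big). \tag{2.7}
$$

*The lift is within $O(\lambda^3)$ of a piecewise continuous function whose jumps are $O(\lambda^3)$.*

*Proof.* Divide $[s_0,t_*]$ into *stages*. The first stage has index $k(u_{s_0})$. A stage with index $k$ ends when $u_{k+1}=u_k$ for the first time, and the next stage has index $k+1$. Stage indices are integers, read modulo $3$ in subscripts.

In a stage beginning at $T$, put $p=\log(u_{k+1}/u_k)$ and $q=\log(u_{k-1}/u_k)$. Then $p\le0$ throughout the stage, and $q(T)\le0$. By (2.1),

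$$
\mathrm dp=\Big[a+(b-a)u_{k+1}-(2a+b)u_{k-1}+D\Big(\frac{I_{k+1}}{u_{k+1}}-\frac{I_k}{u_k}\Big)\Big]\mathrm dt+\sigma\,\mathrm d(B_{k+1}-B_k),
$$

$$
\mathrm dq=\Big[-bu_k-au_{k-1}+(a+b)u_{k+1}+D\Big(\frac{I_{k-1}}{u_{k-1}}-\frac{I_k}{u_k}\Big)\Big]\mathrm dt+\sigma\,\mathrm d(B_{k-1}-B_k).
$$

*Step 1: mode $k$ dominates during the stage.* As long as $q\le\lambda^3$, we have $u_k\ge e^{-\lambda^3}/3$. Since $\Pi=u_k^3e^{p+q}$, near regularity gives

$$
p+q\le-\Lambda+6\lambda^3 . \tag{2.8}
$$

If also $q\ge-\Lambda/3$, then $u_{k+1}=o(1)$ and $D/u_{k-1}=o(1)$. The drift of $q$ is then at most $-a/2$. By (2.3), $q$ never reaches $\lambda^3$, and

$$
q(t)\le\max\{-a(t-T)/4,\ -\Lambda/3\}+C\lambda^2 .
$$

Hence $u_k\ge e^{-C\lambda^2}$. Over the stage, $\int u_{k-1}\,\mathrm dt=O(\lambda^2)$ and $\int D/u_k\,\mathrm dt=o(1)$.

The equation for $p$ now gives $p(r)\le p(t)-a(t-r)/2+C\lambda^2$ for $r\le t$ in the stage. Take $t$ to be the end of the stage and use $p(t)\le0$. This gives $\int u_{k+1}\,\mathrm dt=O(\lambda^2)$. Thus

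$$
\int_{\rm stage}(1-u_k)\,\mathrm dt=O(\lambda^2). \tag{2.9}
$$

*Step 2: the equation for $p$.* After the first $C\lambda^2$ time units of the stage, the label equals $k$. During that initial period all Brownian increments are $O(\lambda^2)$. Therefore, for $s\le t$ in the stage,

$$
p(t)-p(s)=a(X_t-X_s)+D\int_s^t\frac{I_{k+1}}{u_{k+1}}\,\mathrm dr+O(\lambda^2). \tag{2.10}
$$

*Step 3: the lift.* Put $\psi=k\tau+(p+\Lambda)^+/a$ in the stage with index $k$. At the end of the stage $p=0$, so (2.8) shows that the next stage starts with its own $p\le-\Lambda+6\lambda^3$. Thus $\psi$ jumps by $O(\lambda^3)$.

If the label differs from the stage index inside a stage, then $0\le q\le C\lambda^2$. In that case both $\psi$ and the phase equal $k\tau+O(\lambda^3)$. We may therefore take for $\varphi_x$ the representative of the phase nearest to $\psi$.

*Step 4: the upper bound.* When $p\ge-\Lambda+\lambda^3$, the term $DI_{k+1}/u_{k+1}$ is at most $e^{-\lambda^3/2}$. Apply (2.10) from the last time in $[s,t]$ at which $p\le-\Lambda+\lambda^3$, or from $s$ if there is none. Increments of $X$ are at least $-C\lambda^2$, so within a stage

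$$
\psi(t)-\psi(s)\le X_t-X_s+O(\lambda^3).
$$

In particular, every completed stage except the first lasts at least $\tau/3$. Summing over the at most $2+3(t-s)/\tau$ stages that meet $[s,t]$ proves (2.6).

*Step 5: the lower bound.* Again let $s\le t$ lie in one stage. If $p(s)\ge-\Lambda$, then (2.10) gives

$$
\psi(t)-\psi(s)\ge X_t-X_s-O(\lambda^2).
$$

If $p(s)<-\Lambda$, the phase of $x$ is $k\tau+O(\lambda^3)$. A neighbor $y$ with gap at least $w/4$ then has its phase in the open arc $((k+1)\tau,(k+2)\tau)$. Hence $u_{k+1}(y)\ge1/3$ at time $s$.

Apply (2.4) first at $y$ and then at $x$. This gives $p(s+1)\ge-\Lambda-C\lambda^2$. Using (2.10) from time $s+1$, we obtain the same lower bound; it is trivial when $t\le s+1$. Summing over stages proves (2.7). ∎

The last assertion of the theorem lets us use first-passage arguments for phases, with errors $O(\lambda^3)$.

**Corollary 2.4.** *Let $x\sim y$ be tame and nearly regular, and let $g(x,y)\ge w/4$ on $[s,t)$. Then both cells satisfy (2.6) and (2.7). The increment of $\varphi_x-\varphi_y$ on $[s,t]$ differs from that of $v(M(x)-M(y))$ by at most $2\varepsilon(1+(t-s)/\tau)$. In particular, it is $o(\tau)$.*

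## 3. Pacemakers and Their Reproduction

Fix $R>0$ and an integer $L$, both to be chosen large. An edge $\{x,y\}$ is a *pacemaker* if both cells are regular and $g(x,y)\ge R\sqrt{t_*}$. Let $\mathbf e$ be the first lattice unit vector, and put

$$
V_j=2jL\mathbf e+[-L,L]^d,\qquad W_j=2jL\mathbf e+[-4L,4L]^d .
$$

The cube $V_j$ is *good* if it contains a pacemaker. Let $\mathcal G$ be the set of positive configurations in which $V_0$ is good.

We will show that a good cube makes both neighboring cubes good at time $t_*$, with high probability. There are three steps:

1. A pacemaker limits the total delay of every cell in $W_0$.
2. Cells with small total delay have a neighbor at positive gap most of the time.
3. Each such gap grows large with a probability independent of $L$.

Start from $\mathcal G$ and fix a pacemaker $\{x_0,y_0\}$ in $V_0$. Divide $[t_0,t_*]$ into *windows* of length $h=\lceil\Lambda^{5/4}\rceil$, discarding the remainder. For an edge $\{x,y\}$ and a window $J$, put

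$$
n_J(x,y)=\sup_{c\in\mathbf R}\#\big\{j\in J\cap\mathbf Z:\ |v(M_j(x)-M_j(y))-c|\le2w\big\}.
$$

Consider the following conditions.

- **(A1)** All cells of $W_0$ are tame.
- **(A2)** $v\max_{t\le t_*}|M_t(x_0)-M_t(y_0)|\le R\sqrt{t_*}/2$.
- **(A3)** $\sum_Jn_J(x,y)\le t_*/\lambda$ for every edge of $W_0$.

For fixed $L$, condition (A1) has probability $1-o(1)$. The probability of (A2) depends on $R$ but not on $L$ or $D$, and it tends to one as $R\to\infty$.

For (A3), note that $n_J^2$ is at most the number of pairs of integer times in $J$ at which the values of $v(M(x)-M(y))$ differ by at most $4w$. The Gaussian density bound gives $\mathbb En_J^2\le C(h+wh^{3/2})$. Hence $\mathbb En_J\le Ch\Lambda^{-1/80}$, and (A3) has probability $1-o(1)$ by Markov's inequality.

**Proposition 3.1.** *Under (A1) and (A2), every $x\in W_0$ satisfies*

$$
\varphi_x(t_*)-\varphi_x(t_0)\ge t_*-t_0-C\tau .
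$$

*Proof.* By Corollary 2.4, (A2) and (1.3), the gap of $\{x_0,y_0\}$ cannot fall below $R\sqrt{t_*}/3$ before time $t_*$. So (2.7) gives the assertion for $x_0$.

For any edge $\{x,y\}$ of $W_0$, choose the lifts so that $|\varphi_x-\varphi_y|\le3\tau/2$ at time $t_0$. While $|\varphi_x-\varphi_y|$ lies in $[1.6\tau,1.8\tau]$, the gap is at least $\tau/5$. By Corollary 2.4 the difference then changes by only $o(\tau)$, so it cannot cross this interval.

Thus $|\varphi_x-\varphi_y|\le2\tau$ on $[t_0,t_*]$, and the increments of the two phases differ by at most $4\tau$. Sum this estimate along a path from $x_0$. ∎

Put $G_z=\max_{y\sim z}g(z,y)$.

**Proposition 3.2.** *Assume (A1)–(A3), and let $z$ and all its neighbors lie in $W_0$. Then $G_z(j)\ge w$ for all but $o(t_*)$ integers $j\in[0,t_*]$.*

*Proof.* Put $\Theta_x(t)=X_t(x)-\varphi_x(t)+\varepsilon t/\tau$. By (2.6), $\Theta_x(t)\ge\Theta_x(s)-\varepsilon$ for $s\le t$. By Proposition 3.1, the total increase of $\Theta_x$ on $[t_0,t_*]$ is $O(\tau)$.

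Call a window *calm* if every $\Theta_x$, $x\in W_0$, increases by at most $\Lambda^{11/20}$ across it. Only $O(\Lambda^{9/20})$ windows are not calm. Their total length is $O(\Lambda^{17/10})=o(t_*)$. Throughout a calm window,

$$
\varphi_x(t)=X_t(x)+\text{const}_x+o(w),\qquad x\in W_0 . \tag{3.1}
$$

The condition $|g(z,y)|\le w$ says that $\varphi_z-\varphi_y$ is within $w$ of $\pm\tau$ modulo $3\tau$. In a calm window this difference varies by $o(\tau)$, so only one such point is relevant. By (3.1), the condition holds at no more than $n_J(z,y)$ integer times of the window. By (A3), all these times together number $o(t_*)$.

It remains to exclude $G_z(t)<-w$ at a time $t$ lying at least $3\tau$ before the end of a calm window. Suppose this happens.

On $[t,t+3\tau]$, (3.1) and (1.3) give $\varphi_x(r)=r+\text{const}_x+o(w)$ for all $x\in W_0$. So all gaps at $z$ remain below $-w/2$. There are also an integer $k$ and a time $T\in[t+\tau/2,t+2\tau]$ such that

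$$
\varphi_z(T+r)=k\tau+r+o(w),\qquad |r|\le w .
$$

On $[T-w/5,T+w/5]$, every neighbor of $z$ has its phase at distance at least $w/4$ from the arc $[(k+1)\tau,(k+2)\tau]$. Lemma 2.2(ii) gives $I_{k+1}\le e^{-aw/5}$ at $z$.

At time $T-w/5$, the definition of the phase gives $u_{k-1},u_k\ge e^{-Cw}$ at $z$. By (2.4), bounds of this form persist on the whole interval. So $D/u_{k-1}$ and $D/u_k$ are $o(1)$.

By (2.2), the drift of $\log\Pi$ at $z$ is therefore at most $-\kappa/2$ whenever $\Pi\ge De^{-aw/6}$. The cell is regular at time $T-w/5$. Hence (2.3) gives a constant $c_1>0$ such that

$$
\Pi\le De^{-c_1w}\quad\text{on }[T,T+w/5]. \tag{3.2}
$$

Now fix a small $\theta>0$. By Lemma 2.2(i), $u_{k-1}\ge1/3$ at time $T-\theta w$. By the same lemma, $u_k\ge1/3$ and $u_{k+1}\ge D/3$ at time $T+\theta w$. Applying (2.4) to $u_{k-1}$, we get

$$
\Pi(T+\theta w)\ge De^{-C\theta w-C\lambda^2},
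$$

where $C$ does not depend on $\theta$. This contradicts (3.2) when $\theta$ is small. ∎

We now follow a gap at $z$ while it is large, and record the noise that drives it. The following rule is applied at the integer times of $[t_0,t_*)$, and $z$ starts *idle*.

If $z$ is idle and $G_z\ge w$, it becomes *engaged* with a neighbor $y$ attaining $G_z$. Choose a sign, fixed for this engagement, so that an increase of $\pm(\varphi_y-\varphi_z)$ increases the gap. Choose it arbitrarily if the gap is $\tau/2$. During each unit step $[j,j+1]$ of the engagement, record

$$
\xi=\pm\tfrac1{\sqrt2}\big[(M_{j+1}(y)-M_j(y))-(M_{j+1}(z)-M_j(z))\big].
$$

List the records of all engagements of $z$ in order as $\xi_1,\xi_2,\dots$, and put

$$
S_n=\sum_{i\le n}\big(\sqrt2\,v\,\xi_i-2\varepsilon/\tau\big),\qquad S_0=0 .
$$

An engagement that begins after $n_0$ records ends as soon as $S_n<S_{n_0}-w/2$. The cell is then idle again. After time $t_*$, extend the list by fresh independent standard normal variables.

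Each decision to record is made before the corresponding step. Given the past, the records of that step at cells with mutual distances at least $3$ are independent standard normal variables. Their lists are therefore independent i.i.d. standard normal sequences, regardless of how the cells interact. Define

$$
\mathcal A_z=\Big\{S_n-\min_{0\le i\le n}S_i\ge R\sqrt{t_*}\ \text{ for all }n\in[t_*/2,t_*]\Big\}.
$$

By (1.3), the drift of $S$ is negligible on this scale. Donsker's theorem gives $\mathbb P(\mathcal A_z)\ge p_0>0$ for small $D$, where **$p_0$ depends on $R$ but not on $L$**.

**Proposition 3.3.** *Assume (A1)–(A3), and let $z$ and all its neighbors lie in $W_0$. On $\mathcal A_z$, the cell $z$ belongs to a pacemaker at time $t_*$.*

*Proof.* Consider an engagement with $y$ that begins after $n_0$ records. As long as the gap stays above $w/4$, Corollary 2.4 gives, at the time of the $n$th record,

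$$
g(z,y)\ge\min\{\tau/4,\ w+S_n-S_{n_0}-2\varepsilon\}. \tag{3.3}
$$

The minimum covers a gap initially close to its maximal value $\tau/2$; such a gap changes by only $o(\tau)$. The stopping rule and tameness keep the gap above $w/3$, including between integer times. So (3.3) holds throughout the engagement.

By Proposition 3.2, only $o(t_*)$ steps are unrecorded. The number $n$ of records at time $t_*$ therefore lies in $[t_*/2,t_*]$.

Every completed engagement ends at a running minimum of $S$. On $\mathcal A_z$, the value $S_n$ is not a running minimum, so an engagement is in progress at time $t_*$. For this engagement, $\min_{i\le n}S_i\ge S_{n_0}-w/2$. Hence $S_n-S_{n_0}\ge R\sqrt{t_*}-w/2$, and (3.3) gives $g(z,y)\ge R\sqrt{t_*}$. Both cells are regular by (2.5). ∎

Say that a cube $V_j$ *fails* if it is good at time $0$, but $V_{j-1}$ or $V_{j+1}$ is not good at time $t_*$.

**Theorem 3.4 (Reproduction of Pacemakers).** *For each $\delta\in(0,1)$ there are $R,L,D_0$ such that the following holds for $D<D_0$ and every positive initial configuration. Any $m$ cubes whose indices differ pairwise by at least $5$ all fail with probability at most $\delta^m$. Moreover, from any point of $\mathcal G$, conditions (A1)–(A3) hold with probability at least $1-\delta$.*

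*Proof.* In each of $V_{-1}$ and $V_1$, select at least $L/2$ cells on the first axis, with all their neighbors inside that cube. For large $L$ this can be done with all selected cells at mutual distances at least $3$.

By Proposition 3.3, failure of $V_0$ implies one of four events:

1. The tameness bound fails for some $B_i(x)$, $x\in W_0$.
2. It fails for the Brownian motion underlying some $N(x)$, $x\in W_0$.
3. It fails for some $M(x)$, $x\in W_0$, or (A2) or (A3) fails.
4. In one of $V_{\pm1}$, no selected cell satisfies $\mathcal A_z$.

The last event has probability at most $2(1-p_0)^{L/2}$. Given $\delta'>0$, choose first $R$, then $L$, and then $D_0$, so that each of the four events has probability at most $\delta'$.

The cubes $W_j$ belonging to the given indices are disjoint. For each fixed type, the events in different cubes are independent, by the independence statements above. If all $m$ cubes fail, at least $m/4$ of them fail through the same type. Summing over assignments of types bounds the probability by $4^m(\delta')^{m/4}$. Take $\delta'=(\delta/4)^4$. ∎

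## 4. Stationary Measures

**Proposition 4.1.** *For each $\delta>0$ there are $R,L,D_0$ such that, for $D<D_0$,*

$$
\mathbb P_u(u_{2mt_*}\in\mathcal G)\ge1-\delta\qquad(u\in\mathcal G,\ m\ge0). \tag{4.1}
$$

*They can be chosen so that the last assertion of Theorem 3.4 holds as well.*

*Proof.* Apply Theorem 3.4 with a small parameter $\delta_1$. For $|j|\le n$ and $j+n$ even, call $(j,n)$ *closed* if $V_j$ fails during $[nt_*,(n+1)t_*]$.

Among any $k$ points $(j,n)$, at least $k/5$ have the same residue of $j$ modulo $5$. Applying the Markov property level by level, we find that all $k$ points are closed with probability at most $\delta_1^{k/5}$.

Goodness passes from $(j,n)$ to $(j\pm1,n+1)$ unless $(j,n)$ is closed. In the coordinates $((n+j)/2,(n-j)/2)$, Lemma A.1 now gives (4.1) when $\delta_1$ is small. ∎

**Theorem 4.2 (The Existence of Coexistence Measures).** *Let $d\ge1$, $b>a>0$ and $\sigma>0$. There is $D_0>0$ such that (1.2) has a translation invariant coexistence measure for every $D\in(0,D_0)$.*

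*Proof.* Use Proposition 4.1 with $\delta=1/2$. We first check that $\mathcal G$ lies in the closed set

$$
\mathcal K=\Big\{u:\ \sum_{x\in V_0}u_i(x)\ge D/3\ \text{ for }i=1,2,3\Big\}.
$$

A state whose phase lies in the open arc $((i-1)\tau,(i+1)\tau)$ has $u_i\ge D/3$. The complementary arc has length $\tau$, so it cannot contain both phases of a pacemaker. Thus $\mathcal G\subset\mathcal K$.

Choose positive regular states with phases $\tau/4$ and $7\tau/4$. Place one on the even sites and the other on the odd sites, choosing between the two arrangements with a fair coin. This initial law is translation invariant and carried by $\mathcal G$.

Let $\nu_0$ be a weak limit point of the Cesàro averages of the laws at times $2mt_*$. By the Feller property, $\nu_0$ is invariant under the evolution for time $2t_*$. By (4.1), $\nu_0(\mathcal K)\ge1/2$. Averaging its evolution over $[0,2t_*]$ gives a translation invariant stationary measure $\nu$.

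Let $\mathcal C$ be the set on which each mode is present somewhere. Both $\mathcal C$ and its complement are invariant, so $\nu(\mathcal C)=\nu_0(\mathcal C)\ge1/2$. The conditional measure $\nu(\cdot\mid\mathcal C)$ is stationary and translation invariant. Solutions starting in $\mathcal C$ become positive at once, so it is a coexistence measure. ∎

## 5. Limiting Behavior of Stationary Measures and Transition Times

Fix a cell, and let $k$ be its label at time $0$. Its *transition times* are $T_0=0$ and

$$
T_j=\inf\{t\ge T_{j-1}:\ u_{k+j}(t)=u_{k+j-1}(t)\},\qquad j\ge1 .
$$

These are the endpoints of the stages in Section 2.

**Theorem 5.1 (Nearly Periodic Transitions).** *For each small $D$, let $\nu_D$ be any coexistence measure, and start (1.2) from $\nu_D$. Then the following statements hold at any cell as $D\to0$.*

(i) *For every fixed $m$, the vector*

$$
\Big(\frac{T_{j+1}-T_j-\tau}{\sqrt\tau}\Big)_{j=1}^m
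$$

*converges in law to $m$ independent centered normal variables of variance $2\sigma^2/a^2$.*

(ii) *The law of the state of the cell converges weakly to $\frac13(\delta_{E_1}+\delta_{E_2}+\delta_{E_3})$.*

*Proof.* Translates of coexistence measures are coexistence measures, so we may take the cell to be the origin. Fix $\delta>0$ and take $R,L$ from Proposition 4.1.

*Step 1: $\nu_D(\mathcal G)\ge1-\delta$.* The set $\mathcal G$ contains a nonempty relatively open set determined by two neighboring cells. In log-ratio coordinates, these two cells have constant nondegenerate noise. Their drift is bounded on compact sets, whatever the other cells do.

By Girsanov's theorem, they stay near any prescribed smooth path with positive probability (cf. [2, Section I.8]). Hence

$$
r(u):=\mathbb P_u(u_{2t_*}\in\mathcal G)>0
$$

for every positive configuration $u$.

The sequence $u_{2nt_*}$ is stationary. By Poincaré recurrence, $\sum_nr(u_{2nt_*})=\infty$ almost surely. The conditional Borel–Cantelli lemma shows that the sequence visits $\mathcal G$ almost surely. Apply (4.1) at the first visit and let $n\to\infty$. This gives $\nu_D(\mathcal G)\ge1-\delta$.

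*Step 2: the origin has a partner.* Let $\mathcal O$ be the set on which the origin and some neighbor are regular and have gap at least $w$. By Step 1, the process starts in $\mathcal G$ and satisfies (A1)–(A3) with probability at least $1-2\delta$.

On this event, Proposition 3.2 and (2.5) show that the configuration lies in $\mathcal O$ at all but $o(t_*)$ integer times in $[0,t_*]$. Stationarity gives $\nu_D(\mathcal O)\ge1-2\delta-o(1)$. Since $\mathcal O$ does not depend on $\delta$, we conclude that $\nu_D(\mathcal O)\to1$.

*Step 3: the transition times.* Start in $\mathcal O$ and suppose that the two cells are tame. This has probability $1-o(1)$. By Corollary 2.4 and (1.3), their gap stays above $w/2$ until time $(m+3)\tau$. On that interval,

$$
\varphi_0(t)-\varphi_0(0)=t+vM_t+O(\varepsilon). \tag{5.1}
$$

Step 3 of the proof of Theorem 2.3 gives $\varphi_0(T_j)=(k+j)\tau+O(\lambda^3)$ for $j\ge1$. Thus $T_1,\dots,T_{m+1}$ occur in the interval, and

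$$
T_j=T_1+(j-1)\tau+O(\lambda\sqrt\tau).
$$

Substitute this into (5.1) and use tameness once more:

$$
T_{j+1}-T_j-\tau=-v\big(M_{T_1+j\tau}-M_{T_1+(j-1)\tau}\big)+o(\sqrt\tau).
$$

Since $T_1$ is a stopping time, the strong Markov property of $M$ proves (i).

By (5.1), the cell spends time $\tau+o(\tau)$ during $[0,3\tau]$ in stages of each index modulo $3$. By (2.9), its empirical measure on this interval converges in probability to $\frac13\sum_i\delta_{E_i}$. Taking expectations and using stationarity proves (ii). ∎

## 6. The Long-Run Behavior on Finite Graphs

Consider (1.2) on a finite connected graph, and write $\bar u_i$ for the spatial mean of $u_i$. The following theorem shows that the infinite lattice is essential. Its proof uses the standard method of average Lyapunov functions.

**Theorem 6.1 (Extinction on Finite Graphs).** *Suppose $2\sigma^2<b-a$. For every $D>0$ and every positive initial configuration,*

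$$
\limsup_{t\to\infty}\frac1t\log\big(\bar u_1\bar u_2\bar u_3\big)<0\qquad\text{almost surely}.
$$

*In particular, there is no coexistence measure.*

*Proof.* Apart from dispersal, the Itô drift of $u_i(x)$ is $u_if_i(u)$, where

$$
f_i(u)=(Au)_i-u\cdot Au+\sigma^2\big(\tfrac12|E_i-u|^2-Q\big).
$$

Dispersal does not change $\bar u_i$. Thus $H=\sum_i\log\bar u_i$ has bounded drift and bounded rate of quadratic variation. Its drift is at most $\sum_i\max_xf_i(u(x))$.

At each vertex, $\sum_if_i=a-b+2\sigma^2=:-2\eta<0$. So the drift of $H$ is at most $-\eta$ on an open neighborhood $U$ of the three pure configurations $u\equiv E_k$.

On the face where mode $k-1$ is absent everywhere, put $s=u_{k+1}$. There

$$
f_{k+1}=(1-s)\big[(a+\sigma^2)(1-s)+(b-\sigma^2)s\big],
$$

and $b>\sigma^2$. Stationarity of $\bar u_{k+1}$ forces $s\in\{0,1\}$ at every cell. Dispersal then forces the same value at all cells. Hence every stationary measure on the compact invariant set $\partial=\{\bar u_1\bar u_2\bar u_3=0\}$ is carried by the pure configurations.

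By the Krylov–Bogolyubov argument, the expected fraction of $[0,T]$ spent outside $U$ tends to zero as $T\to\infty$, uniformly over starting points in $\partial$. Fix a large $T$. By the Feller property there is $K$ such that

$$
\mathbb E_uH(u_T)-H(u)\le-\eta T/2\qquad\text{whenever }-\infty<H(u)\le-K .
$$

The increments of $H$ have uniformly bounded exponential moments. So, for small $\theta>0$, the sequence

$$
\exp\big(\theta H(u_{nT})+n\theta\eta T/4\big)
$$

is a supermartingale until $H(u_{nT})>-K$.

Starting from $H\le-K-1$, this exit never occurs with probability at least $1-e^{-\theta}$. On that event the supermartingale is almost surely bounded, so $\limsup_nH(u_{nT})/(nT)\le-\eta/4$.

From each point of the compact set $\{H\ge-K-1\}$, the solution becomes positive at once. By Girsanov's theorem it lies in the open set $\{H<-K-1\}$ at time $T$ with positive probability. This probability is lower semicontinuous in the starting point, so it is bounded below.

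Repeated attempts therefore give the linear decay almost surely along the times $nT$. The uniform Gaussian tails of the increments extend it to all times, by the Borel–Cantelli lemma. ∎

**Remark 6.2.** Linearize (1.2) at a pure configuration, on a finite graph or on $\mathbf Z^d$. The expected total masses of the two rare modes change at the exponential rates $a+\sigma^2$ and $-b+\sigma^2$. These bound the almost sure invasion exponents from above. When $2\sigma^2<b-a$, contraction thus exceeds expansion on $\mathbf Z^d$ as well. Theorem 4.2 holds in this range, so its conclusion cannot be obtained from a criterion that requires a repelling boundary.

## 7. Conclusions and Discussion

For an attracting May–Leonard cycle, weak growth-rate noise and dispersal on a finite graph do not prevent the approach to the boundary. On $\mathbf Z^d$, arbitrarily weak noise and sufficiently weak nearest-neighbor dispersal sustain the cycle in a stationary state. No mode is ever created from nothing, and there is no restriction on the ratio $b/a>1$.

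In every coexistence state, the transitions have the form anticipated by Busse and Heikes. Their spacing is $a^{-1}\log(1/D)$ to leading order, with Gaussian fluctuations of order $\sqrt{\log(1/D)}$. The three pure modes receive equal weights in the limit. This contrasts with the nonconvergent averages found for one cell in [6].

The results have the following limits.

- They concern the frequency equations (1.2) with noise acting independently on the modes. They do not cover the full amplitude equations or the fluid equations.
- The cyclic symmetry, which holds in the convection problem, is used to identify the phase differences at which two cells supply each other.
- We have not proved uniqueness of the coexistence measure, and we do not treat large $D$.
- The proof uses phase fluctuations of order $\sqrt\tau$ per transition, so it does not apply to the particle systems of [8, 10].

## Appendix A. A Percolation Estimate

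The following is the usual contour argument (see [7, 11]).

**Lemma A.1.** *Suppose that any $k$ given sites of $\{0,\dots,m\}^2$ are all closed with probability at most $\pi^k$, where $0<\pi<1$. Call a site reachable if a path of north and east steps leads to it from $(0,0)$, with no closed site before the last. Then*

$$
\mathbb P\big((m,m)\text{ is not reachable}\big)\le\sum_{k\ge1}2k\,3^k\pi^{k/4}.
$$

*Proof.* Suppose $(m,m)$ is not reachable, and consider its connected component among the unreachable sites. This component and its complement in the square are both connected. The edges between them are therefore crossed by a self-avoiding dual path from the west or north side to the south or east side. Reachable sites lie on the right of this path.

Let the path have $k$ steps. The difference of the two coordinates is negative at its start and positive at its end. East and south steps raise this difference by one, and the other steps lower it by one. Hence at least $k/2$ steps go east or south, and there are at most $2k$ possible starting points.

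Each east or south step passes a reachable site whose north or east neighbor is unreachable. That site is closed, and each site is counted at most twice. The path thus determines at least $k/4$ closed sites. There are at most $3^k$ paths from each starting point, which proves the bound. ∎
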